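# Obstacle Avoidance without a Map and without Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a vehicle in the $n$-dimensional space that measures only its own position and the range and bearing to the nearest obstacle. We construct a single static, locally Lipschitz feedback that is safe and almost globally asymptotically stabilizes the target in every connected free space with a bounded, sufficiently regular boundary. The obstacles are unknown, and their number, shape and topology are arbitrary. For $n\ge3$, the range may be replaced by any barrier function with bounded gradient, and no regularity of the boundary is needed. For $n=2$, the feedback is given in closed form. We also construct, for every $n\ge2$, a single hybrid feedback with one bit of memory that uses position and range only and achieves global asymptotic stability. All three laws equal the nominal stabilizer outside an arbitrarily thin layer around the obstacles.

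## I. Introduction

Since the introduction of artificial potential fields [1], a basic aim of reactive navigation has been to compute a safe and convergent input from the current measurements alone. Potential fields are safe but have spurious minima. Navigation functions [2] have none, but for general obstacles they are built from a map.

Without a map, static feedback is known to converge under convexity or curvature conditions on the obstacles [3], [4]. Such conditions are necessary for laws that never increase the distance to the target [3], and safety filters based on barrier functions can create stable undesired equilibria [5]. This has motivated the use of prior knowledge of non-convex obstacles [6]. Problem 1 of [4] asks for a static feedback of position, range and bearing that is safe and almost globally stabilizing. It is solved there under a curvature condition.

Continuous static feedback cannot give global convergence [2], [7], whereas hybrid feedback can [8]. Berkane, Bisoffi and Dimarogonas [9] obtained global asymptotic stability in $\mathbb R^n$ for known, sufficiently disjoint ellipsoids, and left general shapes and unknown environments open. Later hybrid designs treat unknown non-convex obstacles in the plane [10] and unknown convex obstacles in $\mathbb R^n$ [11]. Both store real-valued data such as a hit point. In general smooth domains, injected noise gives convergence in a probabilistic sense [12].

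On the algorithmic side, Bug algorithms [13] solve the planar problem with little memory. The complete higher-dimensional planners of [14] record the explored region, and no local routing rule succeeds in all three-dimensional unit ball graphs [15]. To our knowledge, no deterministic static or finite-mode feedback was known for unknown obstacles of arbitrary shape when $n\ge3$.

We show that neither a map nor a condition on the shapes is needed. Theorems 1 and 2 solve the problem of [4], with locally Lipschitz in place of smooth feedback, without any convexity or curvature condition. Theorem 3 attains both objectives of [9] in arbitrary unknown environments, with two modes and no other controller state. In each case the controller is fixed before the environment is chosen.

The principle is that the position of the vehicle can store the state of a search. Di Luna et al. [16] used this principle for oblivious robots that make discrete moves in a polygon and see all of its visible part. They also dealt with arbitrary initial memory contents. The embedding of computations in three-dimensional flows goes back at least to [17]. We further borrow sequential composition of funnels [18], circulation around obstacles (see, e.g., [19]), and the rule of leaving an obstacle at its point closest to the target [13]. The difficulty here is to obtain one Lipschitz function of pointwise measurements that creates no spurious attractor in any environment.

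*Structure.* Section II collects preliminaries and Section III states the problem. The controllers are built in Section IV, and their properties are stated in Section V. Proofs are deferred to the Appendix.

## II. Preliminaries

We write $\mathbb N=\{0,1,\dots\}$, $a^+=\max\{a,0\}$, $a^-=\max\{-a,0\}$ and $\hat x=x/\|x\|$. *Null* means of Lebesgue measure zero. *Radial* motion is straight motion towards the origin. An equilibrium is *almost globally asymptotically stable* (AGAS) if it is stable and attracts all initial conditions outside a null set. The time-$t$ maps of a locally Lipschitz field are locally bi-Lipschitz, so their preimages of null sets are null.

**Fact 1.** *If $U\subset\mathbb R^n$ is open and connected and $C$ is a component of $\mathbb R^n\setminus U$, then $\partial C$ is connected and contained in $\partial U$.*

Indeed, $\mathbb R^n\setminus C$ is connected, and two closed connected sets that cover $\mathbb R^n$ have a connected intersection [20, §§46, 57].

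**Lemma 1.** *Let $f$ be a locally Lipschitz field on an open subset of $\mathbb R^n$, and let $Y$ be a $C^1$ hypersurface. The union of the orbits of $f$ that are tangent to $Y$ at some point is null.*

Hybrid systems, their solutions and the hybrid basic conditions are understood as in [21]. Closedness is relative to an open state space, as in [22].

## III. Problem Formulation

The vehicle obeys
$$\dot x=u,\qquad x\in\mathbb R^n,\quad n\ge2, \tag{1}$$
and the target is the origin. An *environment* is a 1-Lipschitz function $h:\mathbb R^n\to[0,\infty)$, with free space $\mathcal W:=\{h>0\}$. The main example is the distance to the obstacles. In that case $h$ is the range and $-\nabla h$ is the bearing. The designer fixes a number $r>0$ and knows nothing about $h$ beyond the following.

**Assumption 1.** *$\mathcal W$ is connected and the layer $\{0<h<r\}$ is bounded.*

No bound on this layer is known to the designer. For the distance function, boundedness just means that $\partial\mathcal W$ is bounded.

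**Assumption 2.** *$h(0)\ge r$.*

The last assumption is used only for static feedback.

**Assumption 3.** *$h$ is of class $C^2$ on $\{0<h<r\}$.*

A *static law* has the form
$$u=\kappa(x,h(x),\nabla h(x)). \tag{2}$$
A *two-mode law* has a state $m\in\{0,1\}$. Its input, and the decision to toggle $m$, depend only on $(x,h(x),m)$. We seek one law such that, in every admissible environment:

- i) all maximal solutions from $\mathcal W$ are complete and remain in $\mathcal W$;
- ii) the target is AGAS (static law) or globally asymptotically stable (two-mode law);
- iii) the vehicle moves with $u=-x$ wherever $h(x)\ge r$.

By iii), nothing has to be sensed outside the layer. Scaling $x$ and $h$ by a common factor preserves the problem, so we may normalize $r$.

## IV. Control Design

### A. A Search Automaton

Let $r=16$. Define the *depth* $z(x):=-\log_2h(x)$ and, for each *level* $N\in\mathbb N$, the mesh $\mu_N:=10^{-9}2^{-N}$. Since $h$ is 1-Lipschitz,
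$$|z(x)-z(y)|\le10^{-7}\,\frac{\|x-y\|}{\mu_N}\quad\text{if } z(x)\le N+4 \text{ and } \|x-y\|\le10^4\mu_N. \tag{3}$$
Every point is within $\mu_N/2$ of the grid $G_N:=(\mu_N/\sqrt n)\mathbb Z^n$. Two points of $G_N$ are *neighbours* if their distance is at most $20\mu_N$.

For each $N$ and $v\in G_N$, an *episode* proceeds as follows, with fixed rules for breaking ties.

1. *Search.* Perform a depth-first search of $G_N$ from $v$. At its first visit, a point $w$ with $\|w\|<N-5$ is declared either open or closed. All other points are closed automatically. The search visits every neighbour of an open point and backtracks from a closed point.
2. *Return.* Walk along the search tree to a visited point of least norm.

The *states* of the episode are its partial histories. They form a finite tree, whose root is the *start state* $(N,v)$. For $N\le5$ the tree consists of the root alone. Each state has level $N$ and a *place*, which is its current grid point.

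Each declaration and each step is a *transition*. It has the level of its source state and a set of depths called its *guard*:

| Transition | Guard |
|---|---|
| declare open | $[N-2,N+2]$ |
| declare closed | $[N-2.5,N-2]\cup[N+2,N+2.5]$ |
| step | $[N-2.5,N+2.5]$ |
| exit with index $M$ | $[M-0.5,M+0.5]$ |

Every state has exits with indices $M=N\pm3$. A leaf has exits with all indices $M=N-3,\dots,N+3$. An exit from the place $w$ with $M\ge0$ is a *restart*. It leads to $(M,v')$, where $v'\in G_M$ is nearest to $w-10\mu_N\hat w$. Hence
$$\|v'-w\|\le14\mu_N,\qquad\|v'\|\le\|w\|-6\mu_N. \tag{4}$$
The exits of a state with $M<0$ are merged into one *release*, which has no target state and whose guard is the union of their guards. We delete all transitions leaving places of norm less than 1. By Assumption 2, the depth there is below $-3.9$, far from every guard. By construction:

**(G)** The guards entering a state of level $N$ lie in $[N-2.5,N+2.5]$. If its place has norm at least 1, the guards leaving it cover $[N-3.5,N+3.5]$.

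The automaton does not depend on $h$, and each level has finitely many states in each bounded region.

**Definition 1.** *A transition from the place $w$ is* enabled *if $z(w)$ is within $0.1$ of its guard. A* run *is a sequence of enabled transitions, each leaving the target of the previous one, with one exception. A release from $w$ may be followed by any enabled transition of level at most 5 from a place $w'$ such that $\|w'\|\le\|w\|-\mu_0$ and $w,w'$ lie in the same component of $\{z<2\}$.*

A run may begin in any state, including one whose history is false.

**Lemma 2.** *Under Assumptions 1 and 2, every run is finite.*

### B. Static Feedback for $n\ge3$

*1) Links.* Split each transition other than a release into two *half-links* by inserting a new node, which has the level and place of the source. Half-links and releases are called *links*, and they inherit the level and guard of their transition. The resulting graph is simple and has no triangles.

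Assign to each node of level $N$ a point within $\mu_N$ of its place. As $n\ge3$, we can do so in such a way that any four points, among these and the origin, are affinely independent.

*2) Funnels.* A *funnel* consists of a guard, a function $q$ and a field $f$. There are three kinds.

- A half-link from $g'$ to $g$ has $q=\|E(x-g)\|$ and $f=g-x$. The symmetric matrix $E$ has the eigenvalue $1/(2\|g-g'\|)$ along $g-g'$ and a larger eigenvalue $\Lambda$ on the orthogonal complement.
- A release from $g'$ has $f=-x$ and $q=(\|x\|-a)/(1000\mu_0)+\Lambda\|\hat x-\hat g'\|^2$, where $a:=\|g'\|-500\mu_0$. It is considered only on $\{\|x\|\ge a\}$. The part where $\|x\|\le a+\mu_0$ is its *end zone*.
- Each start state of level $M\ge1$, with point $g$, has a *ball* funnel with guard $[M-0.5,M+0.5]$, $q=\|x-g\|/(2\mu_M)$ and $f=g-x$.

We call $g$ the *goal*. Every link satisfies $q(g')=1/2$.

For each funnel choose a smooth $\sigma:\mathbb R\to[-1,1]$ with $|\sigma'|\le100$, equal to $1$ on the guard and to $-1$ at distance $0.03$ or more from it. For a second half-link, enlarge the guard by $0.03$ beforehand. Put
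$$S(x):=\sigma(z(x))-q(x).$$
The funnel is *active* where $S>-1$. Its *domain* is $\{S>0\}$, minus the end zone for a release, and its *wall* is $\{S=0\}$. The domains of the balls cover $\{x\in\mathcal W:z\ge0.5\}$.

*3) Priorities.* A link is active only in its tube $\{q\le2\}$, which shrinks to a segment as $\Lambda\to\infty$. By general position, two such segments meet only at a common node. Links whose levels differ by more than 8 are never active at the same depth, and each level is locally finite.

We can therefore choose each $\Lambda$ so large that, among links whose levels differ by at most 8, tubes without a common node are disjoint and each end zone meets no other tube. Since there are no triangles, all the links active at a point share a node.

At each node, fix a total priority order in which leaving links are above entering links. All links are above all balls. Among balls, a smaller level has higher priority, then a smaller $\|g\|$, with ties broken arbitrarily. The funnels active at any point are now totally ordered.

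*4) Control input.* Start from $u=-x$. For each active funnel, in order of increasing priority, perform the update
$$u\ \leftarrow\ \min\big\{1,\ S^-+(q\,\nabla S^\top u)^+\big\}\,u+S^+f. \tag{5}$$
Here $q\nabla S$ is extended by zero at the goal. In an end zone, take instead the convex combination of the new and old values, with weight $(\|x\|-a)/\mu_0$ on the new one. With the final value of $u$, set
$$\kappa:=\frac{u}{1+(16-h)^+\|u\|/h}. \tag{6}$$
This is a function of $(x,h,\nabla h)$ only.

Outside the domain of a funnel, (5) changes the speed but not the direction of motion. Inside, it retains the previous field only when that field increases $S$. These two properties prevent spurious attractors.

### C. Static Feedback for $n=2$

In the plane the links would cross, so we use a different design. Let $r=10$ and let $h=d$ be the distance to the obstacles. Where $d<2$, let $\nu:=\nabla d$, let $\tau$ be $\nu$ rotated by $\pi/2$, and put
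$$\xi:=\hat x^\top\nu,\qquad\eta:=\hat x^\top\tau,\qquad\varepsilon(x):=10^{-3}\|x\|^{-3},\qquad v:=\frac{\varepsilon-\eta}{\xi+2/d}.$$
The law is $u=-x$ for $d\ge2$, and otherwise
$$\begin{gathered}u=\alpha\,(\tau+v\nu)-\beta x,\\ \alpha:=\big(1-d+\tfrac1{100}v^+\big)^+,\qquad\beta:=\min\big\{1,\big(d-1+\tfrac1{100}\xi^+\big)^+\big\},\end{gathered} \tag{7}$$
with $\alpha:=0$ for $d\ge1.5$. The formula already gives $\alpha=0$ for $1.04\le d\le1.5$, so the law is locally Lipschitz.

Along the field $\tau+v\nu$, the quantity $\lambda:=\|x\|+2\ln d$ grows at the small rate $\varepsilon$. The vehicle thus moves closer to the wall as it backs away from the target, and its clearance records how far it has backed away. The drift $\varepsilon$ eventually erases a false initial record. Since $\varepsilon$ is integrable away from the origin, it cannot spoil a true record within one lap.

### D. Hybrid Feedback for $n\ge2$

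We return to $r=16$ and to the automaton. In mode 0 the input is $-x$. In mode 1 the vehicle runs through a *channel*, which has a level $N$ and consists of:

- a closed ball $P$, the *pad*, and a compact set $Z$ of depths;
- a simple smooth curve that starts at the centre of $P$ and leaves $P$ for good;
- a *sleeve* $T=\Psi([0,1]\times\mathbb B^{n-1})$, where $\mathbb B^{n-1}$ is the closed unit ball and $\Psi$ is a smooth embedding. It contains $P$ in its interior and then follows the curve up to its end.

The input in $T$ is the image under $\Psi$ of the first coordinate field. The vehicle passes between channels by short radial *hops* in mode 0. In the layout below, disjointness is required only for levels that differ by at most 8, or by at most 16 for the balls in items 1 and 2.

*1) Entry pads.* For each $M\ge1$, take disjoint pads, locally finite in number, such that every radial segment of length $\mu_M$ outside the unit ball meets the interior of one of them.

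To obtain them, take spherical shells of thickness $2^{-20}\mu_M$ around the radii that are odd multiples of $\mu_M/8$. In each shell, cover all directions by sufficiently small caps. Colour the caps with a number of colours depending only on $n$, so that caps of equal colour are well separated. Place the corresponding balls at a different radius for each colour.

*2) State channels.* For each state, take a very small ball within $\mu_N$ of its place, disjoint from the other such balls and from the entry pads. Inside it, put a pad with $Z=[N-3,N+3]$ and a straight curve orthogonal to the radial direction. Mark one point of this curve, outside the pad, for each leaving transition. Put the first pad of that transition just radially inward of the mark.

*3) Transition channels.* From the first pad of each transition, draw a curve to a point just radially outward of the pad of its target. For a release from $w$, draw it inwards until it first reaches the norm $\|w\|-500\mu_0$. From each entry pad of level $M$, draw a curve in the same way to a nearest start state of level $M$, and give it the guard $[M-0.5,M+0.5]$.

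These curves avoid all other pads and all state curves. Using straight segments with detours around the disjoint balls, their lengths are at most $100\mu_N$, or $5000\mu_N$ for releases.

*4) Crossings.* For $n\ge3$, choose the curves disjoint. For $n=2$, choose them with isolated transversal double crossings that avoid the hops. Twist each crossing inside a tiny disc so that one strand runs radially inwards. Replace the middle of that strand by a hop over the other strand onto a new small pad. A curve may thus become a chain of channels.

In every dimension, the pad at arclength $\ell$ along a curve of item 3 receives as $Z$ the closed neighbourhood of the guard of radius $0.03+10^{-6}\ell/\mu_N$.

*5) Sleeves and gates.* Choose disjoint sleeves. A *gate* is the product of a short, relatively open slice of a state sleeve at a mark with the set of depths at distance less than $0.02$ from the corresponding guard.

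Make these slices and the end faces so small that they meet no pad, and that every hop from them enters the interior of the intended pad before meeting another pad. The end face of a release must be closer to the origin than all pads of that release.

In terms of the measured pair $(x,z)$, the flow sets are
$$\mathcal F_0:=\mathbb R^{n+1}\setminus\bigcup\operatorname{int}(P\times Z),\qquad\mathcal F_1:=\Big(\bigcup T\times[N-3.7,N+3.7]\Big)\setminus\bigcup\text{gates}. \tag{8}$$
The jump set $\mathcal J_m$ is the closure of the complement of $\mathcal F_m$. A jump replaces $m$ by $1-m$ and leaves $x$ unchanged.

## V. Main Results

### A. Almost Global Asymptotic Stability without Memory

**Theorem 1.** *Let $n\ge3$. The function $\kappa$ in (6) is locally Lipschitz on $\mathbb R^n\times(0,\infty)\times\mathbb R^n$ and equals $-x$ for $h\ge r$. In every environment satisfying Assumptions 1–3, the solutions of (1)–(2) from $\mathcal W$ are complete and remain in $\mathcal W$, and the origin is AGAS.*

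**Theorem 2.** *Let $n=2$. In every environment satisfying Assumptions 1–3 in which $h$ is the distance to the obstacles, the solutions of (1) with (7) from $\mathcal W$ are complete and remain in $\mathcal W$, and the origin is AGAS.*

### B. Global Asymptotic Stability with One Bit

**Theorem 3.** *Let $n\ge2$. In every environment satisfying Assumptions 1 and 2, the closed loop with the two-mode law (8) satisfies the hybrid basic conditions and objective iii). Every maximal solution from $\mathcal W\times\{0,1\}$ is complete, remains in this set and jumps finitely often. The set $\{0\}\times\{0,1\}$ is globally asymptotically stable.*

### C. Complementary Properties

*1) Optimality.* The basin of an asymptotically stable equilibrium of a locally Lipschitz field is contractible (cf. [7]). Hence "almost" cannot be removed from Theorems 1 and 2, and the bit cannot be removed from Theorem 3.

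*2) Nonsmooth boundaries.* Let $\mathcal W$ be any connected open set with nonempty bounded boundary, and let $d$ be the distance to its complement. Theorem 3 applies with $h=d$.

For Theorem 1, use the regularized distance of [23]. It is the solution $\rho$ of $\rho=\int d(x-\rho y/4)\varphi(y)\,dy$, where $\varphi$ is a mollifier supported in the unit ball. It is smooth in $\mathcal W$, is $4/3$-Lipschitz, and lies between $4d/5$ and $4d/3$. It depends only on the obstacles within $2d(x)$ of $x$. Thus $h=3\rho/4$ is admissible as soon as $h(0)\ge r$. No lower bound on the width of passages is needed.

*3) Bounded inputs and non-point vehicles.* Dividing $u$ by $\max\{1,\|u\|/u_{\max}\}$ leaves the orbits unchanged. A spherical vehicle of radius $R$ is treated by replacing $d$ with $(d-R)^+$.

*4) Robustness and cost.* By the hybrid basic conditions, the stability in Theorem 3 is robust to small perturbations in the semiglobal practical sense of [22]. The margin depends on the environment. We claim no efficiency: the tubes and sleeves are extremely thin, and the searches are exhaustive. The law (7) is simple, but its clearance decreases exponentially with the distance by which the vehicle must back away.

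## VI. Conclusions

A fixed static feedback of local measurements steers a vehicle to its target from almost every initial position, among unknown obstacles of arbitrary shape and topology. One bit of memory makes the convergence global. Three questions remain open: the best trade-off between memory, path length and noise margin; static planar feedback without Assumption 3; and the extension to underactuated vehicles.

## Appendix

### 1) Proof of Theorem 1

*Step 1: Regularity, safety and stability.* Near a given pair $(x,z)$, only finitely many funnels can be active, and they are totally ordered. The term $q\nabla q$ is smooth: it is linear in $x-g$ for half-links and balls. So each update (5) is locally Lipschitz in $(x,h,\nabla h,u)$, and it reduces to the identity where the funnel is inactive. Hence $\kappa$ is locally Lipschitz.

No funnel is active where $h\ge13$. Thus $\kappa=-x$ for $h\ge16$, and $\kappa$ is a positive multiple of $-x$ near the origin, which is therefore asymptotically stable. Solutions are bounded because $\|x\|$ does not increase outside the bounded layer. For $h\le15$, (6) gives $\|\kappa\|\le h$, so $h$ cannot vanish in finite time. This proves completeness and invariance.

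*Step 2: Motion in one funnel.* A half-link of level $N$ is shorter than $30\mu_N$. For half-links and balls we therefore have $-\nabla q^\top f=q\ge\|f\|/(60\mu_N)$. Releases have $N\le2$, so for them $-\nabla q^\top f\ge\|f\|/(4000\mu_N)$. By (3), $\|\sigma'\nabla z\|\le10^{-5}/\mu_N$. Wherever a funnel is active, except at its goal, it follows that
$$\nabla S^\top f\ge10^{-4}\|f\|/\mu_N. \tag{9}$$
In particular, a wall with the goal removed is a $C^1$ hypersurface.

On the domain of a funnel $j$, let $u_j$ be the field obtained right after the update for $j$. It is locally Lipschitz. There $S^-=0$, so the first term in (5) vanishes unless it increases $S$. Consequently $\dot S\ge10^{-4}S\|f\|/\mu_N$ along $u_j$, while $S\le1$.

For a release, every orbit of $u_j$ therefore reaches the end zone in finite time. For a half-link or a ball, every orbit stays in a compact subset of the domain and satisfies $\int\|x-g\|\,dt<\infty$. It thus converges to $g$, and $S(g)>0$.

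In the latter case, some link leaving the node at $g$ has $\sigma(z(g))=1$. For an inserted node this follows from the enlargement of the guard, and for a state it follows from (G). That link has $S(g)=1/2$ and a higher priority than $j$. So every orbit of $u_j$ enters a domain of higher priority in finite time.

*Step 3: Passing between funnels.* We divide a solution into *phases*. A *free* phase begins if the vehicle starts outside the domains of all balls and half-links, or when it completes a release phase by reaching the end zone. It lasts until the vehicle enters the domain of a ball or half-link. At all other times, the vehicle is in the phase of the highest funnel $j$ whose domain contains it.

The *rivals* of phase $j$ are the funnels of higher priority. For a free phase, the rivals are all balls and half-links, and $u_j$ stands for $-x$.

As long as $S_k<0$ for every rival $k$, the closed loop is a positive multiple of $u_j$. In a free phase, this also uses that a release only multiplies $-x$ by a positive number, by (9).

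Let $y$ be the first point of the $u_j$-orbit at which $S_k=0$ for some rival. Suppose that $y$ is not a goal and that $u_j$ is tangent to no rival wall at $y$. Then $\nabla S_k^\top u_j>0$ for every rival wall through $y$, so the factors in (5) remain positive at $y$. The solution reaches $y$ in finite time, crosses these walls and begins a new phase.

Let $\mathcal N$ be the union of the walls and, for all $j$, of the $u_j$-orbits that contain a goal or are tangent to a rival wall. It is null by Lemma 1. Discard the null set of initial conditions whose solution lies in $\mathcal N$ at some rational time. For the others, the argument above applies from a rational time shortly after the beginning of each phase.

A free phase stays in $\{z\le0.5\}$, because the balls cover the remaining depths. With Step 2, every phase therefore ends in finite time, except for a free phase that converges to the origin.

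*Step 4: The phases produce a run.* The priorities allow only the following successions.

- A ball is followed by a higher ball or by a link.
- A link leaving a state is followed by a higher link leaving the same state, or it is *completed*. A completed first half is followed by its second half, and a completed release by a free phase.
- A second half is followed by a higher second half with the same target, or by a link leaving that target.

Increasing chains of balls, or of links at one node, are finite. Record a transition whenever its first half, or the release itself, is completed. Record it also when its second half is the first link phase of the solution, or the first one after a free phase. By (3), recorded transitions are enabled. Except after a release, each leaves the target of the previous one.

After a release from $w$, the norm is at most $\|w\|-498\mu_0$, and it decreases during the free phase. Only balls of level 1 can follow. They keep the depth below $1.53$ and, by their ordering, raise the norm by at most $4\mu_1$ in total.

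The next link phase thus begins at a point $x'$ with $z(x')\le1.53$, so the link has level at most 5. The source place $w'$ of its transition is within $100\mu_0$ of $x'$. For a half-link, this follows from the size of its domain. For a release, it follows because $x'$ also lies in the closed domain of a half-link at the same node. Hence $\|w'\|\le\|w\|-\mu_0$, and $w,w'$ are joined within $\{z<2\}$. The next recorded transition leaves this same source.

The recorded sequence is therefore a run, and it is finite by Lemma 2. So there is a last phase, which must be free and converge to the origin. ∎

### 2) Proof of Theorem 2

*Step 1: Coordinates.* Since $d$ is $C^2$ and $\|\nabla d\|=1$ on $\{0<d<10\}$, the orbits of $\nabla d$ are straight there. Let $\Gamma$ be one of the finitely many closed curves forming $\{d=2\}$, with periodic arclength parametrization $\gamma(s)$ oriented along $\tau$. The map
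$$x=\gamma(s)+(d-2)\nu(s),\qquad0<d<10,$$
gives $C^1$ coordinates on a strip around $\Gamma$. With $\nu'=k\tau$, its Jacobian $1+(d-2)k$ is positive, so $-1/8\le k\le1/2$.

Consider the level curve $\{d=c\}$ of this strip. A path in $\mathcal W$ from the origin first reaches it from the side $d>c$. By the Jordan curve theorem, $\nu=-\hat x$ at its point closest to the origin. Moving along normal lines then shows that its distance to the origin is $R-c$, for a constant $R\ge10$. Thus, on the strip,
$$\|x\|\ge R-d,\qquad\|x-d\nu\|\ge R. \tag{10}$$
Moreover, $\|x\|=R-d$ on one normal line, which we call the *ray*. Note that $\|x\|\ge10-d$.

*Step 2: Safety and stability.* Where $d<0.99$ we have $\beta=0$ and $\dot\lambda=\alpha\varepsilon\ge0$. Where $d=0.99$ we have $\lambda>0$. As the layer is bounded, $\ln d$ is bounded below along every solution. Solutions are also bounded, so they are complete and remain in $\mathcal W$. Near the origin, $u=-x$.

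*Step 3: A decreasing function.* Put $V:=\min\{\|x\|,\lambda\}$ and $b:=\beta\|x\|$. By (7), $b\xi\ge0$ where $d\le1$, and $\alpha v\ge0$ where $d\ge1$. Also,
$$\dot d=\alpha v-b\xi,\qquad\dot\lambda=\alpha\varepsilon-b(1+2\xi/d),\qquad\tfrac{d}{dt}\|x\|=\alpha(\varepsilon-2v/d)-b.$$
Hence $\dot V\le\alpha\varepsilon-b$ for almost all times.

A *visit* is a maximal time interval on which $d<2$. During a visit, lift $s$ to $\mathbb R$. Since $b=0$ for $d\le0.99$,
$$\dot s=\frac{\alpha-b\eta}{1+(d-2)k}\ge0.8\alpha-2.1b.$$
Let $\Phi(s):=3\int_0^s\varepsilon(\gamma(s'))\,ds'$. Using $\varepsilon(x)\le2\varepsilon(\gamma(s))$, we obtain
$$\tfrac{d}{dt}\big(V-\Phi(s)\big)\le-0.2\,\alpha\varepsilon-0.9\,b. \tag{11}$$
Comparison with the integral of $\varepsilon$ over the part $2<d<3$ of the strip bounds the increment of $\Phi$ over one lap by
$$3\cdot\tfrac87\cdot\big(\tfrac98\big)^3\int_{\|x\|\ge7}\varepsilon\,dx<0.01.$$
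On the ray, $V\le R-1$. For times $t_1\le t_2$ in one visit, integrate (11) from the last time in $[t_1,t_2]$ spent on the ray, or from $t_1$ if there is none. On that interval $s$ changes by at most one lap, so
$$V(t_2)\le\max\{V(t_1),R-1\}+0.01. \tag{12}$$

*Step 4: Visits that end.* Where $d\ge1.04$, the motion is radial with $\beta\ge0.04$. Consider a visit that begins and ends at $d=2$ and reaches $d=1.04$, first at time $t_1$ and last at time $t_2$. By (10) and (12), $\|x(t_2)\|\le\|x(t_1)\|+0.05$. After $t_2$, the vehicle moves radially by at least $0.96$.

Each such visit thus lowers $\|x\|$ by at least $0.9$, so there are finitely many of them. Consequently, a solution either converges to the origin or has an endless visit.

*Step 5: An endless visit has finite length.* During such a visit, $V$ is bounded and $\varepsilon$ is bounded away from zero. If the vehicle never meets the ray, then $s$ is bounded and (11) gives $\int(\alpha+b)\,dt<\infty$.

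Otherwise, (12) gives $V\le R-0.99$ from some time on. Whenever $d\ge0.99$ after that time, $\|x\|\le R-0.9$, and (10) yields
$$-2d\xi\|x\|\ge R^2-\|x\|^2-d^2\ge0.9\|x\|.$$
So $\xi\le-0.2$ at those times. For $d>1$ this gives $\dot d\ge0.2b\ge d-1$, which would end the visit. Therefore $d\le1$, $b=0$ and $\dot V=\alpha\varepsilon$ from that time on, and again $\int(\alpha+b)\,dt<\infty$.

In both cases the solution converges to an equilibrium $\bar x$ with $0<d<2$.

*Step 6: These equilibria attract a null set.* By (11), $\alpha=b=0$ at $\bar x$. Hence $d=1$, $v\le0$ and $\xi\le0$ there. The numbers $v$ and $\xi$ cannot both vanish, since $v=0$ means $\eta=\varepsilon<1$. Consider a nonconstant solution converging to $\bar x$.

If $\xi(\bar x)<0$, then $\dot d>0$ at nearby points with $d>1$. So eventually $d\le1$ and $\beta=0$. If $v(\bar x)<0$, then $\dot d<0$ at nearby points with $d<1$. So eventually $d\ge1$ and $\alpha=0$. The two cases cannot occur together, because the solution is nonconstant.

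Thus either $v(\bar x)=0$ and the solution ends on the orbit of $\tau+v\nu$ through $\bar x$, or $\xi(\bar x)=0$ and it ends on the orbit of $-x$ through $\bar x$. In each case the orbit is tangent to $\{d=1\}$ at $\bar x$. By Lemma 1, the solution lies in a fixed null set at some integer time. The corresponding initial conditions form a null set, as do the equilibria themselves. ∎

### 3) Proof of Theorem 3

The pads, sleeves and gates are locally finite in $(x,z)$, and sleeves with overlapping depth ranges are disjoint. So the flow and jump sets are closed and the input is continuous on each flow set, which gives the hybrid basic conditions. Every point outside $\mathcal J_m$ is interior to $\mathcal F_m$, so a solution can always flow or jump.

Where $h\ge14$, mode 1 must jump and mode 0 must flow. This proves iii) and stability. A solution starting in mode 1 jumps in finite time, so we may assume that it starts in mode 0.

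*Channels.* After a jump at a point of $P\times Z$, the vehicle moves through the interior of the sleeve. By (3), its depth stays within $3.6$ of the level. It can therefore jump only on the closure of a gate or at the end face.

In a state channel, (G) and (3) show that at least one gate blocks the way. Any gate at which the vehicle can jump belongs to an enabled transition. The ensuing hop reaches the first pad of that transition with a depth interior to its set $Z$, which forces a jump.

Along a chain of channels, the sets $Z$ grow faster than the depth can change, again by (3). So a vehicle that enters any channel of a chain follows the chain to its end. There it is released, or it hops to the pad of the target state, where (G) forces a jump.

*Flights.* Call any other motion in mode 0 a *flight*. Because of the entry pads and (3), a flight cannot traverse a depth interval $[M-0.25,M+0.25]$ with $M\ge1$. It thus stays in a compact subset of $\mathcal W$, and it either ends at a pad or converges to the origin.

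If a flight ends at a pad of a release, regard the ensuing ride as part of the flight. Such a ride stays at negative depth and ends closer to the origin than all pads of that release. It therefore lowers the norm, and by local finiteness a flight includes only finitely many such rides.

*The run.* Record all other transitions whose channels are used. They are enabled, and except after a release each leaves the target of the previous one.

After a release from $w$, the flight stays in $\{z<1.25\}$. If it ends, it does so at a pad of level at most 4. The next recorded transition then has level at most 4, and its source place is within $200\mu_0$ of that pad. Since the flight began at a norm below $\|w\|-499\mu_0$, Definition 1 is satisfied.

By Lemma 2 the record is finite. After finitely many jumps, the solution is therefore in a flight that converges to the origin. ∎

### 4) Proof of Lemma 1

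Let $\phi_t$ be the flow of $f$ and let $\zeta$ be a local $C^1$ parametrization of $Y$. The map $H(t,y):=\phi_t(\zeta(y))$ is locally Lipschitz from an open subset of $\mathbb R^n$ to $\mathbb R^n$.

At a tangency, $f(\zeta(y))=D\zeta(y)w$ for some $w$, so $\phi_{-\theta}(\zeta(y+\theta w))=\zeta(y)+o(\theta)$. Hence $H(t-\theta,y+\theta w)=H(t,y)+o(\theta)$. The derivative of $H$ at such a point $(t,y)$ is therefore singular whenever it exists. By Rademacher's theorem and the area formula, these points have a null image. Countably many parametrizations cover $Y$. ∎

### 5) Proof of Lemma 2

Suppose that a run is infinite. The trees are finite and consecutive releases lower the norm by $\mu_0$, so the run contains a restart. Discard everything up to and including it. What remains is a sequence of episodes, each beginning at its root. An episode that follows a release consists of a single exit from a place of depth less than 2.

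Consider an episode of level $N$ that follows a restart. Its start point has depth within $0.61$ of $N$. Every other visited point is a neighbour of an open point. By (3), its whole polygonal path, including the exit, has depth within $2.2$ of $N$. The exits with $M=N\pm3$ are then not enabled. So the episode completes its search and exits from a visited point $w$ of least norm.

By Assumption 1, we can choose an integer $K\ge8$ with two properties:

- the first start point lies in the component $U$ of $\{z<K+0.5\}$ that contains the origin;
- $\|x\|<K-6$ on the layer $\{0<h<16\}$.

*We claim that all start points lie in $U$.* Consider an episode that starts in $U$. If it follows a release, or if $N\le K-2$, its path stays in $\{z<K+0.5\}$ and hence in $U$. By Definition 1, a release does not lead out of $U$ either.

Otherwise $N\in\{K-1,K,K+1\}$, and the episode ends with a restart from $w$ to some $v'$. Suppose that $v'\notin U$, and let $C$ be the component of $\mathbb R^n\setminus U$ containing $v'$. By Fact 1, $\partial C$ is connected and has depth $K+0.5$. Let $Q$ be its open $21\mu_N$-neighbourhood, which is connected.

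Every point within $22\mu_N$ of $\partial C$ has depth within $1.6$ of $N$ and norm less than $N-5$. Such a grid point cannot be closed, so if it is visited, all its neighbours are visited too.

Let $Q'$ be the set of points of $Q$ at distance at most $\mu_N$ from a visited point. It is closed in $Q$. It is also open, by the preceding observation and because every point is within $\mu_N/2$ of the grid. It is nonempty because the path from the start point to $v'$ meets $\partial C$, and each of its segments begins at a visited point and has length at most $20\mu_N$. Hence $Q'=Q$.

The segment from the origin to $v'$ meets $\partial C$. By (4), some visited point therefore has norm at most $\|v'\|+\mu_N\le\|w\|-5\mu_N$. This contradicts the choice of $w$ and proves the claim.

By the claim, all episodes have level at most $K+1$. By (4) and Definition 1, the norm of the start point drops by at least $\min\{6\mu_{K+1},\mu_0\}$ from each episode to the next. This cannot happen infinitely often. ∎
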